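# Necessary and sufficient conditions for excision in the Hochschild and cyclic (co)homology of Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lykova proved excision in continuous simplicial and cyclic cohomology for every extension of Banach algebras whose ideal has a one-sided bounded approximate identity. We determine exactly which ideals give excision in every extension. They are the strongly H-unital Banach algebras that are weakly complemented in every Banach algebra containing them as a closed ideal. The second condition does not follow from the first: excision fails for ℓ¹ and for the trace class. The Fourier algebra A(G) has the excision property if and only if G is amenable. We also prove excision in entire and periodic cyclic cohomology for every weakly admissible extension, and show that it fails for general extensions.

## 1. Introduction

### Conventions

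Spaces are complex, operators and homomorphisms are bounded, and ⊗ denotes the **completed projective** tensor product. The unitization A₊ = ℂ ⊕ A has the ℓ¹-norm. In an extension of Banach algebras

$$E:\quad 0\to B\to A\xrightarrow{q}D\to0$$

we give B the subspace norm and D the quotient norm. The extension is *weakly admissible*, and B is *weakly complemented* in A, if the dual sequence of Banach spaces splits. The *pull-back* of E along a homomorphism ρ: D′ → D is

$$0\to B\to A'\to D'\to0,\qquad A'=\{(a,x)\in A\oplus_\infty D':q(a)=\rho(x)\}.$$

The *four theories* are given by the following complexes of Banach spaces:

- the bar complex $(A^{\otimes(n+1)},b')$;
- the simplicial, or naive Hochschild, complex $(A^{\otimes(n+1)},b)$;
- the Hochschild complex, which is the cone of the map 1 − t from the bar complex to the simplicial complex;
- the cyclic complex $(A^{\otimes(n+1)}/\operatorname{im}(1-t),b)$.

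Here t is the signed cyclic permutation. Cohomology is defined by the dual complexes.

An extension *has excision* in a theory H if the induced maps Hₙ(B) → Hₙ(A) → Hₙ(D) fit into a long exact sequence. It is *half-exact* if these three-term sequences are exact at Hₙ(A) for all n. We use the same words for cohomology.

We call B **excisive** if every extension with ideal B has excision in homology and cohomology in all four theories. We call B *strongly H-unital* if its bar complex tensored with V is exact for every Banach space V.

### Previous results

Wodzicki [Wo] proved that an algebra over a field of characteristic zero has the excision property if and only if it is H-unital. For Banach algebras, Lykova [Ly, Theorems 4.1 and 4.2], building on his work, proved that an algebra with a left or right bounded approximate identity is excisive.

The strongest later result that I know for Banach algebras is the following. Meyer [M3] proved a version of it in exact symmetric monoidal categories.

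**Theorem (Brodzki–Lykova [BL]).** *Suppose that an extension of Fréchet algebras, and the bar complex of its ideal, are exact after tensoring with any Fréchet space. Then the extension has excision in homology and cohomology in the four theories.*

For Banach algebras the hypotheses say that E is weakly admissible and B is strongly H-unital (see §2). The theorem does not decide whether the first hypothesis can be dropped, and so it does not identify the excisive algebras.

In periodic and entire cyclic cohomology, excision is known for arbitrary ideals when q has a bounded linear section. This is due to Cuntz and Quillen [CQ, Cu], Puschnigg [Pu] and Meyer [M1, M2]. Meyer [M3] also treats periodic cyclic homology when all compact operators into D lift to A. In [M3, §7] he leaves open whether periodic excision holds for all pure extensions.

### New results

**Theorem 1.** *For a Banach algebra B the following are equivalent.*

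1. *B is excisive.*
2. *For at least one of the four homology or four cohomology theories, every extension with ideal B and separable quotient is half-exact.*
3. *B is strongly H-unital and is weakly complemented in every Banach algebra containing it as a closed ideal.*

This follows from a statement about a single extension.

**Theorem 2.** *For any extension E of Banach algebras the following are equivalent.*

1. *Every pull-back of E has excision in homology and cohomology in the four theories.*
2. *For at least one of these eight theories, every pull-back of E with separable quotient is half-exact.*
3. *E is weakly admissible and B is strongly H-unital.*

*If E is not weakly admissible, it has a pull-back with separable quotient for which H₂(B) → H₂(A′) → H₂(D′) is not exact in any of the four theories.*

The implication 3 ⇒ 1 is the theorem of Brodzki and Lykova. Testing H-unitality with square-zero extensions is Wodzicki's idea. The new assertion is that excision forces weak admissibility.

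For a large class of algebras we obtain a criterion involving B alone. Let M(B) be the Banach algebra of bounded double centralizers, and let μ: B → M(B) be the canonical map, so that

$$\|\mu(x)\|=\sup_{\|y\|\le1}\max(\|xy\|,\|yx\|).$$

**Theorem 3.** *Suppose that μ is injective and that the bidual of B contains no isomorphic copy of c₀. Then B is excisive if and only if B is strongly H-unital and μ(B) is closed and weakly complemented in M(B).*

The hypothesis on the bidual holds for reflexive spaces. It also holds for closed subspaces of preduals of von Neumann algebras: their biduals are again such subspaces, and so are weakly sequentially complete.

**Corollary 4.** *In each of the following classes, B is excisive if and only if it has a one-sided bounded approximate identity:*

- *(a) closed ideals of amenable Banach algebras;*
- *(b) Fourier algebras A(G) of locally compact groups;*
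- *(c) algebras whose bidual does not contain c₀ and which have a one-sided approximate identity $(e_\alpha)$ with $\sup\|\mu(e_\alpha)\|<\infty$.*

*In particular, A(G) is excisive if and only if G is amenable. The algebra ℓ¹ with pointwise product and the trace class on ℓ² are strongly H-unital but not excisive.*

Finally, we extend Lykova's theorem to entire cyclic cohomology. Here no condition on the ideal is needed beyond weak complementation.

**Theorem 5.** *Every weakly admissible extension of Banach algebras induces six-term exact sequences in entire cyclic cohomology, periodic cyclic cohomology and periodic cyclic homology. This applies whenever B has a one-sided bounded approximate identity, and hence to every extension of C\*-algebras.*

*Without weak admissibility, excision in entire and periodic cyclic cohomology can fail, even if A is commutative and amenable and B² = 0.*

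The periodic statement answers Meyer's question for Banach algebras. When D has the approximation property, the periodic homology sequence already follows from [M3].

## 2. Weak complementation

We use the following standard duality fact. If the dual of a complex P of Banach spaces is exact in degrees k and k+1, then P is exact in degree k. Indeed, exactness of the dual in degree k makes the boundaries dense in the k-cycles. Exactness in degree k+1 makes them closed, by the closed range theorem.

The next lemma is also standard; compare [Ka].

**Lemma 2.1.** *For a closed subspace N of a Banach space P, with quotient map q, the following are equivalent.*

- *(i) N is weakly complemented in P.*
- *(ii) The canonical map $\kappa:N\to N^{**}$ extends to an operator $P\to N^{**}$.*
- *(iii) There is C such that $\|u\|_{N\otimes F}\le C\|u\|_{P\otimes F}$ for all finite-dimensional F and all u ∈ N ⊗ F.*
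- *(iv) There is C such that every operator s: F → P/N with F finite-dimensional has a lift F → P of norm at most C‖s‖.*

*Proof.* Transposition gives (i) ⇔ (ii).

By duality, (iii) says that operators $F\to N^*$ lift to $P^*$ with a uniform constant. This follows from (i). Conversely, lift the inclusions of the finite-dimensional subspaces of $N^*$ and take a pointwise weak\* ultralimit. This gives (i).

If $q^*$ has a bounded left inverse, the maps $1\otimes q^*:F\otimes(P/N)^*\to F\otimes P^*$ are uniformly bounded below. They are the adjoints of the maps $\mathcal L(F,P)\to\mathcal L(F,P/N)$, so (iv) holds. Conversely, let $s_F$ be uniformly bounded lifts of the finite-dimensional subspaces F of P/N. The pointwise ultralimit $f\mapsto\lim_F f\circ s_F$ is a left inverse of $q^*$. ∎

A weakly admissible sequence stays exact after tensoring with a Banach space, since the dual of the resulting sequence splits [Ly, Lemma 3.3]. It also stays exact after tensoring with a Fréchet space. To see this, write that space as a reduced projective limit of a sequence of Banach spaces and apply the Mittag-Leffler theorem.

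**Lemma 2.2.** *Let $P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0$ be a complex of Banach spaces that is exact at the middle term after tensoring with any separable Banach space. Then N = ker d₁ is weakly complemented in P₁.*

*Proof.* Otherwise Lemma 2.1 gives finite-dimensional spaces $V_j$ and elements $u_j\in N\otimes V_j$ with

$$\|u_j\|_{N\otimes V_j}=1,\qquad \|u_j\|_{P_1\otimes V_j}\le2^{-j}.$$

Let V be the ℓ¹-sum of the $V_j$. Since ⊗ commutes with ℓ¹-sums, $(u_j)$ is a cycle in P₁ ⊗ V. Hence $u_j=(d_2\otimes1)z_j$ with $\sum\|z_j\|<\infty$. Regarding d₂ as a map into N gives $1\le\|d_2\|\|z_j\|$ for every j, a contradiction. ∎

Suppose the bar complex of B is exact after tensoring with every separable Banach space. By Lemma 2.2 it is spliced together from weakly admissible short exact sequences. It is therefore exact after tensoring with every Fréchet space. Thus strong H-unitality can be tested on separable Banach spaces, and [BL] gives 3 ⇒ 1 in Theorem 2.

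## 3. From excision to modules

Let X be a right Banach D-module and Y a left Banach D-module, with contractive actions. They are A-modules through q. Define the complex $T_k(X,A,Y)=X\otimes A^{\otimes k}\otimes Y$, for k ≥ 0, with differential

$$\begin{aligned}d(x\otimes a_1\otimes\dots\otimes a_k\otimes y)={}&xa_1\otimes a_2\otimes\dots\otimes y\\&+\sum_{j=1}^{k-1}(-1)^jx\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes y\\&+(-1)^kx\otimes a_1\otimes\dots\otimes a_ky.\end{aligned}$$

Make Z = X ⊕₁ Y a D-bimodule by setting D·X = 0 and Y·D = 0. Form the semidirect products with Z² = 0. Then

$$E_Z:\quad0\to B\to A\ltimes Z\to D\ltimes Z\to0$$

is the pull-back of E along the projection D ⋉ Z → D.

**Lemma 3.1.** *Suppose that T(X,D,Y) has a bounded contracting homotopy in positive degrees. Fix one of the four theories.*

- *(a) If k ≥ 1 and $H_{k+1}(B)\to H_{k+1}(A\ltimes Z)\to H_{k+1}(D\ltimes Z)$ is exact, then $H_k(T(X,A,Y))=0$.*
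- *(b) If $E_Z$ is half-exact in cohomology, then $H_k(T(X,A,Y))=0$ for all k ≥ 1.*

*Proof.* Let 𝓕 be the complex defining the theory. We construct maps

$$T_k(X,A,Y)\xrightarrow{\ j\ }\mathcal F_{k+1}(A\ltimes Z)\xrightarrow{\ r\ }T_k(X,A,Y)$$

that commute with the differentials and with the maps induced by q. They will satisfy rj = 1, and r will vanish on the image of 𝓕(B).

Each tensor power of A ⋉ Z is a finite direct sum indexed by words in the letters A, X, Y. The only products of two letters that can be nonzero are

$$AA\to A,\qquad XA\to X,\qquad AY\to Y.\tag{3.1}$$

In particular YX = 0. So inclusion of the summands with words $XA^kY$ is a chain map into both the bar complex and the simplicial complex.

For the bar complex, let j be this inclusion and r the projection onto these summands. By (3.1), the only word with a nonzero face in $XA^kY$ is $XA^{k+1}Y$. Hence r is a chain map.

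The cyclic complex splits, as a graded space, according to words up to rotation. The word $XA^kY$ contains exactly one X, so its rotations are distinct and its summand is isomorphic to $T_k(X,A,Y)$. By (3.1), the only cyclic word with a nonzero face in this summand is the class of $XA^{k+1}Y$. So projection onto these summands is again a chain map.

There are natural chain maps

simplicial complex → Hochschild complex → cyclic complex

whose composite is the quotient map. Composing them with the inclusion into the first complex and the projection from the last defines j and r in these three theories. The required properties hold by construction.

(a) Let $z\in H_k(T(X,A,Y))$. Since $H_k(T(X,D,Y))=0$, the class jz maps to zero in $H_{k+1}(D\ltimes Z)$. It therefore comes from $H_{k+1}(B)$, and z = rjz = 0.

(b) Let f be a cohomology class of degree k ≥ 1 of the dual of T(X,A,Y). The class $r^*f$ restricts to zero on B, so $r^*f=q^*g$ for some $g\in H^{k+1}(D\ltimes Z)$. Then

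$$f=j^*r^*f=q^*j^*g=0,$$

because the dual of T(X,D,Y) is exact in positive degrees. Now apply the duality fact from §2. ∎

## 4. Excision forces weak admissibility

Let S be a Banach algebra and R = S₊. The complex T(R,S,R) is contractible in positive degrees, by the homotopy

$$h\big((\lambda+x)\otimes x_1\otimes\dots\otimes x_k\otimes y\big)=1\otimes x\otimes x_1\otimes\dots\otimes x_k\otimes y\qquad(\lambda\in\mathbb C,\ x\in S).$$

In degree zero, dh(x ⊗ y) = x ⊗ y − 1 ⊗ xy. So the image of d₁ is the kernel of the multiplication R ⊗ R → R, and it is closed. For every Banach space V, the complex T(R,S,R ⊗ V) = T(R,S,R) ⊗ V is also contractible in positive degrees.

The next proposition is the main step.

**Proposition 4.1.** *Suppose E is not weakly admissible. Then there are a separable Banach algebra S, a homomorphism ρ: S → D and a separable Banach space V such that*

$$H_1\big(T(R,A',R\otimes V)\big)\ne0,$$

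*where R = S₊ and A′ is the pull-back of A along ρ.*

We take S to be freely generated by finite-dimensional spaces that map to D by operators which are very hard to lift. The n-th operator is scaled by 2⁻ⁿ. Vanishing of H₁ would lift the scaled operator with an error of order 4⁻ⁿ, and this is too good an approximation.

*Proof.* **Step 1: operators that are hard to lift.** For every λ > 0 there are a finite-dimensional space F and a contraction s: F → D such that

$$\|s-q\ell\|>\tfrac12\quad\text{for every }\ell:F\to A\text{ with }\|\ell\|\le\lambda.$$

Suppose this failed for some λ. Approximate any contraction to within ½, then approximate the error, and continue. Summing the geometric series gives a lift of norm at most 2λ. By Lemma 2.1(iv), E would be weakly admissible.

**Step 2: the algebra.** Given finite-dimensional spaces $F_n$ and contractions $s_n:F_n\to D$ for n ≥ 1, put

$$R=\Big(\bigoplus_{k\ge0}\ \bigoplus_{n_1,\dots,n_k\ge1}F_{n_1}\otimes\dots\otimes F_{n_k}\Big)_{\ell^1}.$$

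The summand for k = 0 is ℂ. With concatenation as product, R is a separable unital Banach algebra. Let S be the sum of the terms with k ≥ 1, so that R = S₊.

There is a contractive unital homomorphism ρ: R → D₊ with $\rho|_{F_n}=2^{-n}s_n$, and ρ(S) ⊂ D. Give the displayed summand the weight n₁ + ⋯ + n_k. On the part of R of weight at least n, the norm of ρ is at most 2⁻ⁿ.

The part $R_{<n}$ of weight less than n is finite-dimensional. Both it and the restriction of ρ to it depend only on the pairs $(F_j,s_j)$ with j < n. We may therefore choose these pairs inductively.

At stage n, first choose a linear lift $L_n:R_{<n}\to A_+$ of $\rho|_{R_{<n}}$ with $L_n(1)=1$. Put $\Lambda_n=\|L_n\|$. Then use Step 1 to choose $F_n$ and $s_n$ so that

$$\|s_n-q\ell\|>\tfrac12\quad\text{whenever }\ell:F_n\to A,\ \ \|\ell\|\le4^n\Lambda_n^2.\tag{4.1}$$

When the induction is complete, extend $L_n$ to R by zero on weights at least n. Its norm is still $\Lambda_n$, and $L_n(S)\subset A$. Write q also for the unital map A₊ → D₊, and set $e_n=\rho-qL_n$. Then

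$$e_n:R\to D,\qquad\|e_n\|\le2^{-n},\qquad e_n(1)=0,\qquad e_n|_{F_n}=2^{-n}s_n.\tag{4.2}$$

Let π: A′ → A and q′: A′ → S be the projections of the pull-back. They are contractive homomorphisms, q′ is onto, and qπ = ρq′.

**Step 3: uniform lifts.** Assume, for a contradiction, that $H_1(T(R,A',R)\otimes V)=0$ for every separable V. Consider

$$d_1:R\otimes A'\otimes R\to R\otimes R,\qquad d_1(x\otimes a\otimes y)=x\,q'(a)\otimes y-x\otimes q'(a)\,y.$$

Its kernel is weakly complemented, by Lemma 2.2. Since q′ is onto, its image equals that of the corresponding differential of T(R,S,R). This is the closed subspace ker(R ⊗ R → R).

The operators

$$g_n:F_n\to R\otimes R,\qquad g_n(f)=f\otimes1-1\otimes f$$

take values in that subspace and have norm at most 2. By the open mapping theorem and Lemma 2.1(iv), there are a constant K, **independent of n**, and operators $\eta_n:F_n\to R\otimes A'\otimes R$ with

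$$d_1\eta_n=g_n,\qquad\|\eta_n\|\le K.\tag{4.3}$$

**Step 4: a quadratic error estimate.** Fix n and write $L=L_n$, $e=e_n$ and $\Lambda=\Lambda_n$. Define β: R ⊗ R → D by β(x ⊗ y) = e(x)ρ(y). By (4.2),

$$\beta g_n=2^{-n}s_n.\tag{4.4}$$

For x ∈ R and a ∈ A′, put

$$\gamma(x,a)=e\big(x\,q'(a)\big)-e(x)\,\rho\big(q'(a)\big)\in D,$$

$$\Gamma(x,a)=L(x)\,\pi(a)-L\big(x\,q'(a)\big)\in A.$$

These bilinear maps satisfy ‖γ‖ ≤ 2·2⁻ⁿ and ‖Γ‖ ≤ 2Λ. Substitute e = ρ − qL into the formula for γ. Since ρ is multiplicative and ρq′ = qπ, we get γ = qΓ. Using ρ(y) = qL(y) + e(y), we obtain

$$\beta d_1(x\otimes a\otimes y)=\gamma(x,a)\,\rho(y)=q\big(\Gamma(x,a)L(y)\big)+\gamma(x,a)\,e(y).$$

Thus βd₁ = qΦ + Ψ, where Φ takes values in A, Ψ takes values in D, and

$$\|\Phi\|\le2\Lambda^2,\qquad\|\Psi\|\le2\cdot4^{-n}.$$

Put $\ell=2^n\Phi\eta_n$. By (4.3) and (4.4), $s_n=q\ell+2^n\Psi\eta_n$. Hence

$$\|\ell\|\le2^{n+1}K\Lambda_n^2,\qquad\|s_n-q\ell\|\le2^{1-n}K.$$

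When 2ⁿ ≥ 4K, this contradicts (4.1). ∎

**Proof of Theorem 2.** The implication 3 ⇒ 1 was noted in §2, and 1 ⇒ 2 is immediate. Assume 2. A pull-back of a pull-back of E is a pull-back of E. So Lemma 3.1 may be applied to any pull-back of E with separable quotient, using separable modules.

First pull back along 0 → D. This gives 0 → B → B → 0 → 0. Take X = ℂ and Y = V, a separable Banach space, with zero actions. The complex T(ℂ,0,V) vanishes in positive degrees. The positive-degree part of T(ℂ,B,V) is the bar complex of B tensored with V, up to shift and sign, and d₁ = 0. Lemma 3.1 shows that it is exact. By §2, B is strongly H-unital.

Now suppose that E is not weakly admissible. Take S, A′ and V from Proposition 4.1. Apply Lemma 3.1 to 0 → B → A′ → S → 0, with X = R and Y = R ⊗ V. It gives H₁(T(R,A′,R ⊗ V)) = 0, a contradiction. This proves 3.

Finally, Proposition 4.1 and Lemma 3.1(a) with k = 1 give the last assertion, for the pull-back with quotient S ⋉ (R ⊕ (R ⊗ V)). ∎

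**Proof of Theorem 1.** Pull-backs do not change the ideal. Apply Theorem 2 to every extension with ideal B. ∎

## 5. The intrinsic criterion

**Lemma 5.1.** *Suppose that B is weakly complemented in every Banach algebra containing it as a closed ideal, and that its bidual does not contain c₀. Then μ has closed range and finite-dimensional kernel.*

*Proof.* Define a seminorm of real interpolation type on B by

$$|x|=\inf\Big\{\sum_j\big(\|x_j\|\,\|\mu(x_j)\|\big)^{1/2}:\ x=\sum_jx_j\ \text{(a finite sum)}\Big\}.$$

Then $|x|\le(\|x\|\|\mu(x)\|)^{1/2}\le\|x\|$. We have both ‖xy‖ ≤ ‖μ(x)‖‖y‖ and ‖xy‖ ≤ ‖x‖‖μ(y)‖. Taking the geometric mean and summing over decompositions gives

$$\|xy\|\le|x|\,|y|.$$

Let H be the Hausdorff completion of (B,|·|), with canonical map h: B → H. Multiplication extends to a contractive bilinear map m: H × H → B with m(hx,hy) = xy.

Choose a linear isometry ι: B → ℓ^∞(I) for some set I. Put

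$$A^\sharp=H\oplus_\infty\ell^\infty(I),\qquad i(x)=(hx,\iota x),\qquad(\xi,f)(\eta,g)=i\big(m(\xi,\eta)\big).$$

This product is contractive. It is associative because the identity m(hm(ξ,η),ζ) = m(ξ,hm(η,ζ)) holds on the dense subspace h(B). The map i is an isometric homomorphism. Its range contains all products, so it is a closed ideal.

By hypothesis and Lemma 2.1(ii), there are operators $U:H\to B^{**}$ and $W:\ell^\infty(I)\to B^{**}$ with

$$\kappa=Uh+W\iota.$$

Every operator from a C(K)-space to a space not containing c₀ is strictly singular [Pe]. Hence Wι is strictly singular.

By Kato's theorem [LT, Proposition 2.c.10], a strictly singular perturbation of an isomorphic embedding has closed range and finite-dimensional kernel. So Uh = κ − Wι is bounded below on a closed subspace of finite codimension. On that subspace, for some c > 0,

$$c\|x\|\le|x|\le\big(\|x\|\,\|\mu(x)\|\big)^{1/2}.$$

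Thus μ is bounded below there, and the lemma follows. ∎

**Proof of Theorem 3.** Let B be excisive. By Theorem 1 and Lemma 5.1, B is strongly H-unital and μ is an isomorphism onto a closed subspace of M(B). This subspace is an ideal, so it is weakly complemented, again by Theorem 1.

Conversely, suppose that B is strongly H-unital and that μ(B) is closed and weakly complemented. By Lemma 2.1(ii) there is $Q:M(B)\to B^{**}$ with Qμ = κ. If B is a closed ideal of A, left and right multiplication give an operator φ: A → M(B) extending μ. Then Qφ extends κ, so B is weakly complemented in A. Apply Theorem 1. ∎

The hypothesis on c₀ was used only to show that μ(B) is closed. So the criterion also holds for every B for which μ is bounded below.

**Proof of Corollary 4.** A one-sided bounded approximate identity is sufficient by [Ly]. Conversely, let B be excisive.

(a) By Theorem 1, B is weakly complemented in the amenable algebra. A weakly complemented closed ideal of an amenable Banach algebra has a bounded approximate identity [CL].

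(b) The algebra A(G) is a function algebra and the predual of a von Neumann algebra. By Theorem 3, its norm is equivalent to its multiplier norm. Losert [Lo] proved that this forces G to be amenable. Leptin [Le] proved that G is amenable if and only if A(G) has a bounded approximate identity.

(c) The approximate identity makes μ injective. By Theorem 3, μ is bounded below, so the approximate identity is bounded.

Both ℓ¹ and the trace class are preduals of von Neumann algebras, and μ is injective for both. In each, the n-th coordinate projection has norm n and multiplier norm 1. By Theorem 3, neither algebra is excisive.

For strong H-unitality we use the homotopy of [Wo, Proposition 4.1]. If Δ: B → B ⊗ B is a bounded right module map that splits the multiplication, then Δ ⊗ 1 contracts the bar complex. For ℓ¹, take Δ(eₙ) = eₙ ⊗ eₙ. For the trace class $\ell^2\otimes(\ell^2)^*$, choose ξ₀ and f₀ with f₀(ξ₀) = 1, and take

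$$\Delta(\xi\otimes f)=(\xi\otimes f_0)\otimes(\xi_0\otimes f).\qquad∎$$

Approximate identities do not characterize excisive algebras in general.

**Example 5.2.** *The convolution algebra $B=\ell^1(\mathbb Q_{>0})$ is excisive and has no approximate identity.*

For e ∈ B, the product $\delta_s*e$ is supported in (s,∞). Hence $\|\delta_s*e-\delta_s\|\ge1$, and there is no approximate identity.

If L is a multiplier, then $\delta_{-s}*L(\delta_s)\in\ell^1(\mathbb Q)$ is independent of s > 0. It is supported in (−s,∞) for every s > 0. Thus $M(B)=\ell^1(\mathbb Q_{\ge0})$, in which B is closed and has codimension one.

For rational ε > 0, put $\Delta_\varepsilon(\delta_s)=\delta_\varepsilon\otimes\delta_{s-\varepsilon}$ if s > ε, and 0 otherwise. On the bar complex tensored with V, the maps $h_\varepsilon=\Delta_\varepsilon\otimes1$ are contractive. The operator $b'h_\varepsilon+h_\varepsilon b'$ fixes every elementary tensor whose first factor is $\delta_s$ with s > ε. So it tends strongly to the identity as ε → 0.

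A pointwise weak\* ultralimit of the adjoints $h_\varepsilon^*$ therefore contracts the dual complex. Hence B is strongly H-unital, and Theorem 3 applies.

## 6. Entire and periodic cyclic cohomology

Put Ω⁰A = A and $\Omega^nA=A_+\otimes A^{\otimes n}$ for n ≥ 1. A cochain is a sequence of functionals $f_n\in(\Omega^nA)^*$. It is *periodic* if only finitely many $f_n$ are nonzero. It is *entire* if

$$\sum_n\lfloor n/2\rfloor!\,\|f_n\|\,r^n<\infty\quad\text{for every }r>0.$$

Let 𝒞(A) denote either of these ℤ/2-graded complexes. The differential is the transpose of $b+\mathbf B$, where $\mathbf B$ is Connes' operator. For an extension E, let 𝒞(E) be the total complex of

$$\mathcal C(D)\to\mathcal C(A)\to\mathcal C(B).$$

The first map is injective. So 𝒞(E) is acyclic exactly when 𝒞(A)/𝒞(D) → 𝒞(B) is a quasi-isomorphism, and in that case we get the six-term exact sequence.

We use the known excision theorem in the form that identifies the cohomology of the ideal with the relative cohomology ([M2], [M1, §3.3]; see also [Cu, Pu]):

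> If q has a bounded linear section, then 𝒞(E) is acyclic, in both the periodic and the entire case.

**Proof of Theorem 5.** Let E be weakly admissible. We show that 𝒞(E) is a retract of 𝒞(E¹) for an extension E¹ that has a bounded linear section. The tool is the standard extension of multilinear forms to ultrapowers.

*The split extension.* Let I be the set of finite-dimensional subspaces of D. Let 𝒰 be an ultrafilter on I containing all the sets {F : F ⊃ F₀}. Form the Banach algebra ultrapowers $B_{\mathcal U}$, $A_{\mathcal U}$ and $D_{\mathcal U}$, and write δ for the diagonal embeddings.

Since dist(a,B) = ‖qa‖, the kernel of $q_{\mathcal U}:A_{\mathcal U}\to D_{\mathcal U}$ is $B_{\mathcal U}$. Put $A^1=q_{\mathcal U}^{-1}(\delta D)$. We obtain an extension

$$E^1:\quad0\to B_{\mathcal U}\to A^1\to D\to0.$$

The diagonal maps give a morphism E → E¹ that is the identity on D.

By Lemma 2.1(iv), the inclusions F ⊂ D have uniformly bounded linear lifts $s_F:F\to A$. Put $s_F(x)=0$ for x ∉ F. Any two elements of D lie in F for 𝒰-almost all F. Hence $x\mapsto(s_F(x))_{\mathcal U}$ is a bounded linear section of E¹, and 𝒞(E¹) is acyclic.

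*The retraction.* Identify $(A_+)_{\mathcal U}$ with $(A_{\mathcal U})_+$. Extend a bounded multilinear form f by

$$f_{\mathcal U}\big((a^0_F),\dots,(a^n_F)\big)=\lim_{\mathcal U}f(a^0_F,\dots,a^n_F).$$

This operation is linear and preserves norms, so it preserves periodic and entire cochains. It commutes with pull-back along homomorphisms. It also commutes with the differential. Indeed, each component of the differential is a finite sum of terms obtained by permuting arguments, multiplying two arguments, or inserting 1.

Apply this operation to cochains on D, A and B, and restrict the results to δD, A¹ and $B_{\mathcal U}$. This defines a chain map 𝒞(E) → 𝒞(E¹). Pull-back along E → E¹ is a left inverse, because $\delta^*f_{\mathcal U}=f$. Hence 𝒞(E) is acyclic.

*Periodic homology.* Periodic cyclic homology is computed by the Fréchet complex $\prod_n\Omega^nA$. Consider the total complex of

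$$\prod_n\Omega^nB\to\prod_n\Omega^nA\to\prod_n\Omega^nD.$$

Its continuous dual is the periodic version of 𝒞(E), which is acyclic. The transposed differentials therefore have weak\*-closed range. By the closed range theorem for Fréchet spaces and the Hahn–Banach theorem, the total complex is acyclic. The second map is onto, so the six-term sequence follows.

An ideal with a one-sided bounded approximate identity is weakly complemented [Ly, Lemma 3.6]. This gives the stated special cases.

*Failure in general.* By Rudin's form of Malliavin's theorem [Ru], there is f in the Wiener algebra W = A(𝕋) such that the closed ideals I₁ and I₂ generated by f and f² are different. Put

$$A=W/I_2,\qquad B=I_1/I_2,\qquad D=W/I_1.$$

Then B ≠ 0 and B² = 0. The algebras A and D are unital, commutative and amenable, being quotients of W ≅ ℓ¹(ℤ).

For an amenable Banach algebra, the natural map from bounded traces to even periodic cyclic cohomology is an isomorphism [He]. The same holds for entire cyclic cohomology [Kh]. So, in either theory, the even groups of D and A are $D^*$ and $A^*$.

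Choose $\tau\in A^*$ with $\tau|_B\ne0$. Its class does not come from D. Define $\psi\in(\Omega^1B)^*$ by ψ(λ + x, y) = λτ(y). Since B² = 0, we have ψ∘b = 0, while $\psi\circ\mathbf B=\tau|_B$. Thus the class of τ restricts to zero on B, and half-exactness fails. ∎
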